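\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cI}{\mathcal I}
\newcommand{\Xs}{\mathcal X^{\mathrm s}}
\newcommand{\Xm}{\mathcal X^{\mathrm m}}
\newcommand{\Vm}{V^{\mathrm m}}
\newcommand{\eps}{\varepsilon}

\title{Escape time and critical configurations for dynamics with rare transitions: a proof by commute times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Markov chains with rare transitions are a standard model of metastability. Cirillo, Nardi and Sohier described the escape time and the critical configurations of such chains, without assuming reversibility, by means of the theory of cycles. We give a short and self-contained proof of their four main theorems. The exponential rate of the escape time and the crossing of gates follow from counting the jumps made by the chain during a round trip between two states. The exponential law follows from a linear recursion. No cycle decomposition, variational principle or tube of trajectories is needed.
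\end{abstract}

\section{Introduction}

A system close to a first order phase transition may stay for a very long time in a phase other than the equilibrium one, and then leave it abruptly. This phenomenon, metastability, is often modelled by a finite Markov chain whose transition probabilities are exponentially small in an inverse temperature $\beta$. One then asks (i) how long the chain takes to go from a metastable state to the stable ones, (ii) which configurations it must cross, and (iii) what its trajectory looks like on the way.

The \emph{pathwise} approach to these questions goes back to \cite{CGOV}. For Metropolis dynamics it answers them in terms of the energy landscape \cite{OS1,MNOS,OV}. For general chains with rare transitions, which need not be reversible, the exit problem was studied by renormalization in \cite{OS2} and by cycle decompositions in \cite{Tr,CaCe,Ca}. The \emph{potential theoretic} approach \cite{BEGK} was extended to non-reversible chains in \cite{GL,BL}, and it gives sharp asymptotics for the time scales of finite chains \cite{LX,BLR}.

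Cirillo, Nardi and Sohier \cite{CNS} showed that the Metropolis picture of \cite{MNOS} remains valid in general, once the Hamiltonian is replaced by the virtual energy. Their four theorems give the exponential rate of the escape time in probability and in mean, its limit law, and the crossing of gates. Their argument uses the cycle theory of \cite{Ca}, Trouv\'e's theorem on the symmetry of communication heights, and paths of cycles connected by typical jumps. For gates it also uses a tube of trajectories, whose elements are then modified into optimal paths.

Here we prove the same four theorems, under the same hypotheses, with none of these tools. The proof has two ideas.

\emph{First idea: close the trajectory.} Let $\mu$ be the invariant measure and let $Q(u,v)=\mu(u)p(u,v)$ be the stationary flow. If the chain is stopped at its starting point, the mean number of jumps from $u$ to $v$ equals $Q(u,v)$ times the mean duration. Reversibility plays no role in this identity. Used once, it shows that a round trip between $x$ and $y$ lasts on average at most $e^{\beta\Phi(x,y)+o(\beta)}$, where $\Phi$ is the communication height. Used again, it bounds the time spent at each state, and hence the escape time. It also shows that the round trip is unlikely to contain any jump higher than $\Phi(x,y)$. So the trajectory from $x$ to $y$ is itself an optimal path with high probability, and it crosses every gate by definition.

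\emph{Second idea: restart from the occupation measure.} If the chain is started from its own normalized occupation measure, the tail of the escape time is replaced by its normalized tail sum. Fast recurrence says that these two functions nearly coincide, which forces both to be nearly geometric.

The ingredients are classical, and our contribution is to show that they suffice. The identity for closed trajectories is \cite[Proposition~2.3]{AF}. Bounding commute times edge by edge goes back, for walks on graphs, to \cite{AKLLR}. The inverse commute time is the capacity between two points, a fact used for perturbed chains in \cite{BLR}. Thus Lemma~\ref{l:commute} replaces the capacity bounds obtained from a Dirichlet principle in \cite{GL} and from a sector condition in \cite{LX}. The recurrence to states of high stability level is the scheme of \cite{MNOS}, and our lower bound on the escape time is the stationarity argument of \cite[Proposition~2.21]{CNS}. The occupation measure of the second idea is the empirical measure of \cite{FMNSS}. Comparing a law with its tail sum is the equilibrium coupling of Stein's method \cite{PR,PRR}. Explicit error bounds under fast recurrence were obtained by a different argument in \cite{FMNS}.

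Section~\ref{s:model} contains the setup and the statements. Section~\ref{s:commute} develops the estimates on commute times, and Section~\ref{s:proofs} proves the main results. Appendix~\ref{s:app} recalls why the virtual energy exists. That fact is needed to state the theorems, and it is the only outside result used in their proofs.

\section{Model and main results}\label{s:model}

The definitions in this section are those of \cite{CNS}.

\subsection{The Freidlin--Wentzell setup}

Let $\cX$ be a finite set and let $\Delta:\cX\times\cX\to[0,\infty]$ be a \emph{rate function}. A \emph{path} from $x$ to $y$ is a finite sequence $\omega=(\omega_1,\dots,\omega_n)$ with $\omega_1=x$, $\omega_n=y$ and $\Delta(\omega_i,\omega_{i+1})<\infty$ for all $i<n$. We assume that there is a path from any state to any other. We consider Markov chains $(X_n)_{n\ge0}$ on $\cX$ whose transition probabilities satisfy
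\begin{equation}\label{FW}
\lim_{\beta\to\infty}-\frac1\beta\log p_\beta(u,v)=\Delta(u,v),\qquad u,v\in\cX .
\end{equation}
We always take $\beta$ so large that $p_\beta(u,v)>0$ whenever $\Delta(u,v)<\infty$. In particular the chain is irreducible.

\subsection{Virtual energy}

Let $\mu_\beta$ be the invariant probability measure. The limit
\begin{equation}\label{H}
H(x):=\lim_{\beta\to\infty}-\frac1\beta\log\mu_\beta(x)
\end{equation}
exists and is finite (see Appendix~\ref{s:app}). It is called the \emph{virtual energy}. Its global minimizers form the set $\Xs$ of \emph{stable states}.

\subsection{General definitions}

We usually omit $\beta$ from the notation. We write $\P_x,\E_x$ for the chain started at $x$, and $\P_\nu$ for the chain with initial law $\nu$. The hitting time of a set $A$ is $\tau_A:=\inf\{n\ge0:X_n\in A\}$, and $\tau_y:=\tau_{\{y\}}$.

The notation $f(\beta)\le e^{\beta a+o(\beta)}$ means $\limsup_{\beta\to\infty}\beta^{-1}\log f(\beta)\le a$. Bounds of this form are preserved by finite sums. If the $\limsup$ is $-\infty$, we call $f$ \emph{super exponentially small} (SES).

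\subsection{Communication height}

The \emph{height of the jump} $(u,v)$ is
\[
h(u,v):=H(u)+\Delta(u,v).
\]
The height $\Phi(\omega)$ of a finite sequence of states is the largest height of its jumps $(\omega_i,\omega_{i+1})$. It is finite exactly when $\omega$ is a path. The one-point path $(x)$ is given height $H(x)$.

The \emph{communication height} $\Phi(x,y)$ is the least height of a path from $x$ to $y$, and the paths attaining it are called \emph{optimal}. For a nonempty set $B$ we put $\Phi(x,B):=\min_{y\in B}\Phi(x,y)$.

\subsection{Metastable states}

Let $\cI_x:=\{y:H(y)<H(x)\}$. The \emph{stability level} of $x$ is
\[
V_x:=\Phi(x,\cI_x)-H(x)\in[0,\infty)\quad\text{if }x\notin\Xs,
\qquad V_x:=\infty\quad\text{if }x\in\Xs .
\]
When $\Xs\ne\cX$, the maximal stability level and the set of \emph{metastable states} are
\[
\Vm:=\max_{x\notin\Xs}V_x,\qquad \Xm:=\{x:V_x=\Vm\}.
\]
For $a\ge0$ let $\cX_a:=\{x:V_x>a\}$. Then $\Xs\subset\cX_a$, with equality for $a=\Vm$.

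\subsection{Gates}

In \cite{CNS} a \emph{gate} for $(x,y)$ is a set of saddles that meets every optimal path from $x$ to $y$, and saddles are defined through cycles. We shall not need that definition, because our result holds for every set of states that meets all the optimal paths.

\subsection{Main results}

The following four statements contain Theorems~2.13--2.16 of \cite{CNS}. The first two identify the exponential rate of the escape time.

\begin{theorem}\label{t:prob}
Let $x\in\Xm$ and $\eps>0$. There is $\kappa>0$ such that, for $\beta$ large,
\begin{equation}\label{early}
\P_x\big[\tau_{\Xs}<e^{\beta(\Vm-\eps)}\big]<e^{-\beta\kappa}.
\end{equation}
Moreover, $\beta\mapsto\P_x\big[\tau_{\Xs}>e^{\beta(\Vm+\eps)}\big]$ is SES.
\end{theorem}

\begin{theorem}\label{t:mean}
For every $x\in\Xm$,
\[
\lim_{\beta\to\infty}\frac1\beta\log\E_x[\tau_{\Xs}]=\Vm .
\]
\end{theorem}

The third gives its limit law.

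\begin{theorem}\label{t:exp}
Let $x_0\in\cX$ and $T_\beta:=\inf\{n\ge0:\P_{x_0}[\tau_{\Xs}\le n]\ge1-e^{-1}\}$. Assume the following two conditions.
\begin{itemize}
\item[--] Late escape: $T_\beta\to\infty$.
\item[--] Fast recurrence: there are $T'_\beta$ and $\delta_\beta$ with $T'_\beta/T_\beta\to0$ and $\delta_\beta\to0$ such that, for $\beta$ large,
\[
\max_{x\in\cX}\P_x\big[\tau_{\{x_0\}\cup\Xs}>T'_\beta\big]\le\delta_\beta .
\]
\end{itemize}
Then, for the chain started at $x_0$ and as $\beta\to\infty$:
\begin{enumerate}
\item $\tau_{\Xs}/T_\beta$ converges in law to an exponential variable of mean one;
\item $\E_{x_0}[\tau_{\Xs}]/T_\beta\to1$;
\item $\tau_{\Xs}/\E_{x_0}[\tau_{\Xs}]$ converges in law to an exponential variable of mean one.
\end{enumerate}
\end{theorem}

The fourth concerns the critical configurations.

\begin{theorem}\label{t:gate}
Let $x,y\in\cX$, and let $W\subset\cX$ meet every optimal path from $x$ to $y$; for instance, $W$ may be any minimal gate. There is $c>0$ such that, for $\beta$ large,
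\[
\P_x[\tau_W>\tau_y]\le e^{-\beta c}.
\]
\end{theorem}

\subsection{Further results on trajectories}

Two more statements are proved along the way. The first contains the recurrence property \cite[Proposition~2.19]{CNS}.

\begin{proposition}\label{p:rec}
For every $a\ge0$ and $x\in\cX$ we have $\E_x[\tau_{\cX_a}]\le e^{\beta a+o(\beta)}$. Moreover, $\beta\mapsto\P_x\big[\tau_{\cX_a}>e^{\beta(a+\eps)}\big]$ is SES for every $\eps>0$.
\end{proposition}

The second says that the chain climbs no higher than it has to. It takes the place of the tube of typical trajectories of \cite{CNS}, which is defined through cycles and is not discussed here.

\begin{proposition}\label{p:height}
Let $B\subset\cX$ be nonempty, $x\in\cX$ and $s\ge0$. There is $c>0$ such that, for $\beta$ large,
\[
\P_x\big[\Phi(X_0,\dots,X_{\tau_B})>\Phi(x,B)+s\big]\le e^{-\beta(s+c)}.
\]
\end{proposition}

\begin{remark}
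When $B$ is the complement of a cycle, this estimate is stated in \cite[Proposition~3.13]{CNS} for $x$ at the bottom of the cycle. Its extension to all starting points is anticipated there but not proved.
\end{remark}

\section{Commute times in the Freidlin--Wentzell setup}\label{s:commute}

Let $Q(u,v):=\mu(u)p(u,v)$. By \eqref{FW} and \eqref{H},
\begin{equation}\label{Q}
\lim_{\beta\to\infty}-\frac1\beta\log Q(u,v)=h(u,v).
\end{equation}
Hence, for every real $\lambda$, the total flow through the jumps of height at least $\lambda$ satisfies
\begin{equation}\label{q}
q(\lambda):=\sum_{(u,v):\,h(u,v)\ge\lambda}Q(u,v)\le e^{-\beta\lambda+o(\beta)} .
\end{equation}
Since the chain is finite and irreducible, the time it needs to reach a given state, or to make a given jump of positive probability, has finite mean.

\subsection{Closed trajectories}

We begin with the identity of \cite[Proposition~2.3]{AF} and its proof.

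\begin{lemma}\label{l:loop}
Start the chain at $x$, and let $S$ be a stopping time with $X_S=x$ and $\E_x[S]<\infty$. Then, for all $u,v\in\cX$,
\begin{align*}
\E_x\big[\#\{0\le n<S:X_n=u\}\big]&=\mu(u)\,\E_x[S],\\
\E_x\big[\#\{0\le n<S:X_n=u,\ X_{n+1}=v\}\big]&=Q(u,v)\,\E_x[S].
\end{align*}
\end{lemma}

\begin{proof}
Call the first expectation $g(u)$. The event $\{n<S\}$ is determined by $X_0,\dots,X_n$, so the second expectation equals $g(u)p(u,v)$. As $X_S=X_0$, the number of jumps into $v$ equals the number of jumps from $v$. Taking means gives $\sum_u g(u)p(u,v)=g(v)$. Thus $g$ is an invariant measure of total mass $\E_x[S]$, that is, $g=\E_x[S]\,\mu$.
\end{proof}

\subsection{Commute times and path heights}

The \emph{round trip} from $x$ to $y$ is the trajectory started at $x$ and stopped at time $R_{x,y}:=\inf\{n\ge\tau_y:X_n=x\}$. Its mean duration is the \emph{commute time}
\[
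K(x,y):=\E_x[R_{x,y}]=\E_x[\tau_y]+\E_y[\tau_x].
\]
The strong Markov property gives $\E_x[\tau_z]\le\E_x[\tau_y]+\E_y[\tau_z]$, so $K$ satisfies the triangle inequality.

\begin{lemma}\label{l:commute}
For all $x,y\in\cX$ we have $K(x,y)\le e^{\beta\Phi(x,y)+o(\beta)}$.
\end{lemma}

\begin{proof}
Suppose that $Q(u,v)>0$. Start the chain at $v$ and stop it just after its first jump from $u$ to $v$, at time
\[
S:=\inf\{n\ge1:X_{n-1}=u,\ X_n=v\}.
\]
This trajectory is closed and contains the jump $(u,v)$ exactly once. By Lemma~\ref{l:loop}, $1=Q(u,v)\,\E_v[S]$. By time $S$ the chain has visited $u$ and returned to $v$, so
\[
K(u,v)\le\E_v[S]=\frac1{Q(u,v)} .
\]
Now fix an optimal path $(\omega_1,\dots,\omega_n)$ from $x$ to $y$. The triangle inequality and \eqref{Q} give
\[
K(x,y)\le\sum_{i=1}^{n-1}\frac1{Q(\omega_i,\omega_{i+1})}\le e^{\beta\Phi(x,y)+o(\beta)}.\qedhere
\]
\end{proof}

\begin{remark}
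For $x\ne y$ the round trip contains a jump of height at least $\Phi(x,y)$, so Lemma~\ref{l:loop} gives $1\le K(x,y)\,q(\Phi(x,y))$. Therefore $\beta^{-1}\log K(x,y)\to\Phi(x,y)$. Since $K$ is symmetric, this recovers Trouv\'e's theorem \cite{Tr} that $\Phi$ is symmetric. We do not use this fact.
\end{remark}

\subsection{Hitting times of a set}

\begin{lemma}\label{l:hit}
Let $B\subset\cX$ be nonempty and $x\notin B$. Then
\begin{align}
\E_x[\tau_B]&\le\sum_{z\notin B}\mu(z)\min_{y\in B}K(z,y),\label{up}\\
\P_x[\tau_B\le t]&\le \frac{t\,q(\Phi(x,B))}{\mu(x)}\qquad\text{for all }t\ge0.\label{low}
\end{align}
\end{lemma}

\begin{proof}
Let $z\notin B$ and $y\in B$. By the strong Markov property at $\tau_z$, the mean number of visits to $z$ before $\tau_B$ is largest when the chain starts at $z$. In that case all these visits occur during the round trip from $z$ to $y$, so their mean number is at most $\mu(z)K(z,y)$ by Lemma~\ref{l:loop}. Minimizing over $y$ and summing over $z$ gives \eqref{up}.

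If $\tau_B\le t$, then one of the first $\lfloor t\rfloor$ jumps has height at least $\Phi(x,B)$. By stationarity, for every $n$,
\[
\mu(x)\,\P_x[X_n=u,\ X_{n+1}=v]\le\P_\mu[X_n=u,\ X_{n+1}=v]=Q(u,v).
\]
A union bound gives \eqref{low}.
\end{proof}

\section{Proof of main results}\label{s:proofs}

We first derive the four theorems. Propositions~\ref{p:rec} and~\ref{p:height}, which depend only on Section~\ref{s:commute}, are proved at the end.

\begin{proof}[Proof of Theorem~\ref{t:prob}]
Since $\Xs\subset\cI_x$, we have $\Phi(x,\Xs)\ge H(x)+\Vm$. By \eqref{low}, \eqref{q} and \eqref{H},
\[
\P_x\big[\tau_{\Xs}\le e^{\beta(\Vm-\eps)}\big]
\le e^{\beta(\Vm-\eps)}\,\frac{q(H(x)+\Vm)}{\mu(x)}
\le e^{-\beta\eps+o(\beta)} .
\]
This gives \eqref{early} with $\kappa=\eps/2$. The second assertion is Proposition~\ref{p:rec} with $a=\Vm$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mean}]
Proposition~\ref{p:rec} with $a=\Vm$ gives $\E_x[\tau_{\Xs}]\le e^{\beta\Vm+o(\beta)}$. For every $\eps>0$, \eqref{early} gives $\E_x[\tau_{\Xs}]\ge\frac12e^{\beta(\Vm-\eps)}$ for $\beta$ large.
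\end{proof}

Theorem~\ref{t:exp} comes from the following inequality, valid for any finite irreducible chain.

\begin{lemma}\label{l:geo}
Let $B$ be nonempty and $x_0\notin B$. Put $m:=\E_{x_0}[\tau_B]\ge1$ and $\sigma:=\tau_{\{x_0\}\cup B}$. Suppose that $r\ge0$ is an integer and that $\P_z[\sigma>r]\le\delta$ for all $z$. Then, with $\eta:=\delta+r/m$,
\[
\big|\P_{x_0}[\tau_B>n]-(1-1/m)^n\big|\le2\eta\qquad\text{for all integers }n\ge0 .
\]
\end{lemma}

\begin{proof}
Consider the probability measure
\[
\nu(z):=\frac1m\sum_{k\ge0}\P_{x_0}[X_k=z,\ \tau_B>k],
\]
and put $F(n):=\P_{x_0}[\tau_B>n]$ and $G(n):=\P_\nu[\tau_B>n]$. The Markov property gives $G(n)=m^{-1}\sum_{k\ge0}F(n+k)$. Hence
\begin{equation}\label{rec}
G(0)=1,\qquad G(n+1)=G(n)-F(n)/m,
\end{equation}
and in particular $G(n)-G(n+r)\le r/m$.

We have $X_\sigma=x_0$ unless $\sigma>r$ or $\tau_B\le r$. Therefore
\[
\P_\nu[X_\sigma=x_0]\ge1-\delta-(1-G(r))\ge1-\eta .
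\]
Also, if $\tau_B>n+r$ and $\sigma\le r$, then $X_\sigma=x_0$ and $\tau_B-\sigma>n$. The strong Markov property at $\sigma$ thus gives
\[
G(n)\ge(1-\eta)F(n)\qquad\text{and}\qquad G(n+r)\le\delta+F(n).
\]
Together with $G(n)\le G(n+r)+r/m$, these bounds show that $|G(n)-F(n)|\le\eta$.

Finally, let $D(n):=G(n)-(1-1/m)^n$. By \eqref{rec}, $D(0)=0$ and
\[
D(n+1)=\Big(1-\frac1m\Big)D(n)+\frac1m\big(G(n)-F(n)\big).
\]
So $|D(n)|\le\eta$ by induction, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exp}]
Late escape implies $x_0\notin\Xs$. Write $\tau:=\tau_{\Xs}$ and $m:=\E_{x_0}[\tau]$. The minimality of $T_\beta$ gives $\P_{x_0}[\tau\ge T_\beta]>e^{-1}$, so $m\ge T_\beta/e\to\infty$. Apply Lemma~\ref{l:geo} with $B=\Xs$, $r=\lfloor T'_\beta\rfloor$ and $\delta=\delta_\beta$. Then $\eta\le\delta_\beta+eT'_\beta/T_\beta\to0$, and so
\[
\P_{x_0}[\tau>tm]=(1-1/m)^{\lfloor tm\rfloor}+o(1)\longrightarrow e^{-t}\qquad\text{for all }t>0 .
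\]
This is item~3. For $0<t<1<t'$ and $\beta$ large, it gives
\[
\P_{x_0}[\tau\le tm]<1-e^{-1}<\P_{x_0}[\tau\le t'm],
\]
whence $tm<T_\beta\le t'm$. This proves item~2. Item~1 follows from items~2 and~3.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gate}]
Apply Proposition~\ref{p:height} with $B=\{y\}$ and $s=0$. With probability at least $1-e^{-\beta c}$, the sequence $(X_0,\dots,X_{\tau_y})$ has height at most $\Phi(x,y)$. It is then an optimal path from $x$ to $y$, so it meets $W$, and $\tau_W\le\tau_y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:rec}]
We claim that
\begin{equation}\label{descent}
\Phi(z,\cX_a)\le H(z)+a\qquad\text{for all }z\in\cX,
\end{equation}
and argue by induction on the finitely many values of $H(z)$. The claim is clear for $z\in\cX_a$, which includes the minimizers of $H$. If $z\notin\cX_a$, then $V_z\le a$, so a path of height at most $H(z)+a$ leads from $z$ to some $z'$ with $H(z')<H(z)$. By induction it can be continued from $z'$ to $\cX_a$ by a path of height at most $H(z')+a$. This proves \eqref{descent}.

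Take $B=\cX_a$ in \eqref{up}. By \eqref{H}, Lemma~\ref{l:commute} and \eqref{descent}, each term of the sum is at most $e^{\beta a+o(\beta)}$. Hence $\max_x\E_x[\tau_{\cX_a}]\le e^{\beta a+o(\beta)}$.

Let $\ell:=\lceil e^{\beta(a+\eps/2)}\rceil$. For $\beta$ large, Markov's inequality gives $\P_x[\tau_{\cX_a}>\ell]\le1/2$ for all $x$. The Markov property at the multiples of $\ell$ then yields
\[
\P_x\big[\tau_{\cX_a}>e^{\beta(a+\eps)}\big]\le2^{-\lfloor e^{\beta(a+\eps)}/\ell\rfloor}\le2^{-\lfloor e^{\beta\eps/2}/2\rfloor},
\]
which is SES.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:height}]
For $x\in B$ the event is empty, so let $x\notin B$. Choose $y\in B$ with $\Phi(x,y)=\Phi(x,B)$. There are finitely many pairs $(u,v)$. We can therefore choose $c>0$ such that every jump higher than $\Phi(x,y)+s$ has height at least $\lambda:=\Phi(x,y)+s+2c$.

Since $\tau_B\le R_{x,y}$, on the event in question the round trip from $x$ to $y$ contains a jump of height at least $\lambda$. By Lemma~\ref{l:loop}, Lemma~\ref{l:commute} and \eqref{q}, the mean number of such jumps in the round trip is
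\[
K(x,y)\,q(\lambda)\le e^{-\beta(s+2c)+o(\beta)} .
\]
Markov's inequality concludes the proof.
\end{proof}

\appendix
\section{Existence of the virtual energy}\label{s:app}

We recall the standard argument \cite[Proposition~4.1]{Ca}. Let $\mathcal T(x)$ be the set of spanning trees on $\cX$ with all edges directed towards $x$. The Markov chain tree theorem \cite[Chapter~6, Lemma~3.1]{FW} states that the invariant probability measure of a finite irreducible chain is proportional to
\[
w(x):=\sum_{g\in\mathcal T(x)}\ \prod_{(u,v)\in g}p(u,v).
\]
By \eqref{FW}, $-\beta^{-1}\log w(x)$ converges to
\[
U(x):=\min_{g\in\mathcal T(x)}\sum_{(u,v)\in g}\Delta(u,v),
\]
which is finite because every state is joined to $x$ by a path. Hence \eqref{H} holds with $H=U-\min U$.

\end{document}
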